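\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,bm,booktabs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\s}{\bm{s}}

\title{A Short Proof of the Unifying Potential Theorem\\
for Weighted Congestion Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Giannakopoulos and Po\c{c}as [Theory Comput.\ Syst., 2023] showed that two
conditions on the averages of the cost functions of a weighted congestion game
guarantee an approximate equilibrium of approximately optimal social cost. We
give a simpler proof of their theorem, with the same hypotheses and the same
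constants.

We keep their potential function, and replace its analysis by one identity for
the amount by which the potential drops when a set of players leaves the game.
Removing a single player gives the equilibrium guarantee, and removing all
players gives the bound on the Price of Stability. For monotone costs, the sets
in between show that the same outcome is also approximately stable against
coalitions.
\end{abstract}

\section{Introduction}
\label{sec:intro}

In a congestion game, each player picks a set of resources and pays, for each of
them, a price that depends on its load. When all players have the same weight,
the minimizer of Rosenthal's potential~\cite{Ros73} is a pure Nash equilibrium.
Comparing that potential with the social cost also bounds the \emph{Price of
Stability (PoS)}, the ratio between the cost of the best equilibrium and the
optimum~\cite{ADK08}. With unequal weights, pure equilibria may fail to
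exist~\cite{FKS05}. One then asks for an \emph{$(\alpha,\beta)$-equilibrium}: an
outcome in which no player can gain more than a factor of $\alpha$ by deviating,
and whose social cost is at most $\beta$ times the optimum.

The main theorem of Giannakopoulos and Po\c{c}as~\cite[Theorem~1]{GP23} provides
such outcomes for general, not necessarily monotone, costs. It computes $\alpha$
and $\beta$ from four parameters of each cost function, and it yields bounds for
polynomial, concave and fair cost sharing games, as well as for mixtures. Its
two conclusions are proved there by two separate arguments. The purpose of this
note is to obtain both from a single, shorter one.

\subsection{Related Work}
\label{sec:related}

Approximate potentials were constructed by Chen and Roughgarden~\cite{CR09} for
fair cost sharing, by Hansknecht et al.~\cite{HKS14} for general costs, and by
Christodoulou et al.~\cite{CGGS19} and Caragiannis and Fanelli~\cite{CF21} for
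polynomials. The potential of~\cite{GP23} is the integral of the cost function
plus one correction term per player. Potentials of this shape appear
in~\cite{FKS05} for linear costs and in~\cite{CF21} for polynomials. Recently,
Siialov et al.~\cite{SSZ26} used the integral alone to study large games with
resource-dependent weights.

The only earlier proof of the general theorem that we know of is the one
in~\cite{GP23}. It rests on a ``potential method'' lemma, which refines
\cite[Lemma~4.1]{CGGS19}. That lemma, like~\cite[Lemma~1]{CF21}, analyses a
deviation by treating separately the resources that the player enters, leaves
and keeps.

The closest precedent for our argument is the \emph{partial potential} of a
group of players, that is, the potential minus its value when the group is
absent. Caragiannis et al.~\cite{CFGS15}, and later Giannakopoulos et
al.~\cite{GNS22}, use it to analyse algorithms for polynomial congestion games,
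and relate it to the cost of the group. For a single player, this is the
familiar device of subtracting from a potential a term that she cannot influence
(see, e.g., \cite{MS96,FMBT97}). Coalitional deviations in fair cost sharing
games, including approximate strong equilibria, were studied by
Albers~\cite{Alb09}.

\subsection{Our Results and Techniques}
\label{sec:results}

We prove the theorem of~\cite{GP23} at full strength (Theorem~\ref{th:main}).
The proof uses no auxiliary lemma and no outside result. The statement and the
potential are due to~\cite{GP23}, and the notion of a partial potential is
borrowed from~\cite{CFGS15}. What we contribute is the analysis.

Our observation is that the two hypotheses of the theorem bound \emph{the same
expression}, and that every partial potential is a sum of values of this
expression. The sum has the same index set and the same coefficients as the cost
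of the group, so the two can be compared term by term. One hypothesis makes this
comparison for a single player, and the other makes it for the set of all
players. Table~\ref{table:steps} shows which steps of the original proof this
removes.

\begin{table}[ht]
\centering
\footnotesize
\begin{tabular}{p{0.47\textwidth}p{0.45\textwidth}}
\toprule
Step in~\cite{GP23} & In this note\\
\midrule
Pass to an equivalent game with parallel copies of each resource (Remark~1).
& Not needed: a mixture only adds a summation index.\\[3pt]
Split a deviation into entered, left and kept resources, and add the kept ones
back using $\alpha\geq1$ (Lemma~1).
& Not needed: both outcomes are compared with the one in which the player is
absent.\\[3pt]
Bound the social cost by a second chain of inequalities (Lemma~1).
& One line, \eqref{eq:chain}, gives both conclusions.\\[3pt]
Verify the two conditions of Lemma~1, by computing an increment and by
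estimating a weighted average (proof of Theorem~1).
& One identity, \eqref{eq:identity}, to whose terms the hypotheses apply
directly.\\
\bottomrule
\end{tabular}
\caption{The two proofs compared. The numbering in the left column is that
of~\cite{GP23}.}
\label{table:steps}
\end{table}

Since the identity holds for every set of players, it also gives a guarantee
against coalitions when the costs are monotone (Theorem~\ref{th:coalitions}).
This by-product is not used in the proof of the main theorem.

\section{Model and Notation}
\label{sec:model}

A \emph{weighted congestion game} has finite, nonempty sets $N$ of players and
$E$ of resources. Player $i$ has a weight\footnote{Weight $0$ is nominally
allowed in~\cite{GP23}, although condition~\eqref{eq:good1} below divides by the
weights. Nothing is lost by excluding it: a player of weight $0$ affects neither
the loads nor the social cost, so she can be set aside and given a best response
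at the end.} $w_i>0$ and a nonempty strategy set $S_i\subseteq 2^E$. Resource
$e$ has a cost function $c_e:\R_+\to\R_+$, where $\R_+=[0,\infty)$. We write
$w_{\min}$, $w_{\max}$ and $W$ for the minimum, the maximum and the sum of the
weights.

An \emph{outcome} is a tuple $\s=(s_i)_{i\in N}$ with $s_i\in S_i$. The load of
resource $e$, the cost of player $i$, and the cost of a set $K\subseteq N$ are
\[
x_e(\s)=\sum_{i:\,e\in s_i}w_i,\qquad
C_i(\s)=\sum_{e\in s_i}c_e(x_e(\s)),\qquad
C_K(\s)=\sum_{i\in K}w_i\,C_i(\s).
\]
Thus $C_{\{i\}}=w_iC_i$, and $C_N$ is the \emph{social cost}. We denote by
$\s\setminus K$ the tuple obtained from $\s$ by replacing $s_i$ with $\emptyset$
for all $i\in K$. It need not be an outcome, but its loads are defined by the
same formula.

\begin{definition}[$(\alpha,\beta)$-equilibrium]
An outcome $\s^*$ is an \emph{$(\alpha,\beta)$-equilibrium} if
$C_i(\s^*)\leq\alpha\,C_i(\s)$ for every player $i$ and every outcome $\s$ that
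agrees with $\s^*$ outside $\{i\}$, and $C_N(\s^*)\leq\beta\,C_N(\s)$ for every
outcome $\s$.
\end{definition}

\section{The Main Theorem}
\label{sec:main}

We first recall the hypotheses, which are Definitions~2 and~3 of~\cite{GP23}.

\begin{definition}[Good Cost Functions]
\label{def:good}
Fix a game and reals $\alpha_1,\alpha_2,\beta_1,\beta_2>0$. A locally integrable
function $f:\R_+\to\R_+$ is \emph{$(\alpha_1,\alpha_2,\beta_1,\beta_2)$-good}
if, for some $\xi\geq0$,
\begin{equation}
\label{eq:good1}
\alpha_1 f(x+w)\;\leq\;\frac1w\int_x^{x+w}f(t)\,dt+\xi f(w)\;\leq\;\alpha_2 f(x+w)
\end{equation}
for all $x\in\{0\}\cup[w_{\min},W]$ and $w\in[w_{\min},w_{\max}]$, and
\begin{equation}
\label{eq:good2}
\beta_1 f(x)\;\leq\;\frac1x\int_0^{x}f(t)\,dt+\xi f(w)\;\leq\;\beta_2 f(x)
\end{equation}
for all $w_{\min}\leq w\leq x\leq W$.
\end{definition}

In~\cite{GP23}, the left and right inequalities of~\eqref{eq:good2} are written
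with $f(w)$ replaced by the minimum and the maximum of $f$ on $[w_{\min},x]$,
respectively. Since $\xi\geq0$, this is the same condition.

\begin{definition}[Good Games]
A game is \emph{$\{(\alpha_{1,j},\alpha_{2,j},\beta_{1,j},\beta_{2,j})\}_{j\in
J}$-good} if every cost function is a finite sum $c_e=\sum_{j\in J}a_{e,j}f_j$
with $a_{e,j}\geq0$, where each $f_j$ is
$(\alpha_{1,j},\alpha_{2,j},\beta_{1,j},\beta_{2,j})$-good. We write $\xi_j$ for
the constant $\xi$ of $f_j$.
\end{definition}

\begin{theorem}[Giannakopoulos and Po\c{c}as~\cite{GP23}]
\label{th:main}
Every $\{(\alpha_{1,j},\alpha_{2,j},\beta_{1,j},\beta_{2,j})\}_{j\in J}$-good
game has an $(\alpha,\beta)$-equilibrium with $\beta=B/b$, where
\[
\alpha=\max_{j\in J}\frac{\alpha_{2,j}}{\alpha_{1,j}},\qquad
b=\min_{j\in J}\frac{\beta_{1,j}}{\alpha_{1,j}},\qquad
B=\max_{j\in J}\frac{\beta_{2,j}}{\alpha_{1,j}}.
\]
\end{theorem}

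\begin{proof}
Let $\s^*$ minimize, over the finitely many outcomes, the potential
\[
\varPhi(\s)=\sum_{e\in E}\sum_{j\in J}\frac{a_{e,j}}{\alpha_{1,j}}
\Biggl(\int_0^{x_e(\s)}f_j(t)\,dt+\xi_j\sum_{i:\,e\in s_i}w_if_j(w_i)\Biggr).
\]
For an outcome $\s$ and a set $K\subseteq N$, write $x_e=x_e(\s)$ and
$y_e=x_e(\s\setminus K)$. The weights of the members of $K$ who use $e$ add up
to $x_e-y_e$. Sharing the integral over $[y_e,x_e]$ among them in proportion to
their weights gives
\begin{equation}
\label{eq:identity}
\varPhi(\s)-\varPhi(\s\setminus K)
=\sum_{i\in K}\sum_{e\in s_i}\sum_{j\in J}w_i\,a_{e,j}\cdot
\underbrace{\frac{1}{\alpha_{1,j}}
\biggl(\frac{1}{x_e-y_e}\int_{y_e}^{x_e}f_j(t)\,dt+\xi_jf_j(w_i)\biggr)}_{T}.
\end{equation}
The same sum with $f_j(x_e)$ in place of $T$ is $C_K(\s)$. Moreover:
\begin{itemize}
\item If $K=\{i\}$, then $x_e=y_e+w_i$ and $y_e\in\{0\}\cup[w_{\min},W]$,
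so~\eqref{eq:good1} gives $f_j(x_e)\leq T\leq\alpha f_j(x_e)$.
\item If $K=N$, then $y_e=0$ and $w_{\min}\leq w_i\leq x_e\leq W$,
so~\eqref{eq:good2} gives $b\,f_j(x_e)\leq T\leq B\,f_j(x_e)$.
\end{itemize}
Put $(\ell,u)=(1,\alpha)$ in the first case and $(\ell,u)=(b,B)$ in the second.
If an outcome $\s$ agrees with $\s^*$ outside $K$, then
$\s\setminus K=\s^*\setminus K$, and therefore
\begin{equation}
\label{eq:chain}
\ell\,C_K(\s^*)\;\leq\;\varPhi(\s^*)-\varPhi(\s^*\setminus K)
\;\leq\;\varPhi(\s)-\varPhi(\s\setminus K)\;\leq\;u\,C_K(\s).
\end{equation}
For $K=\{i\}$ this reads $C_i(\s^*)\leq\alpha\,C_i(\s)$, and for $K=N$ it reads
$C_N(\s^*)\leq(B/b)\,C_N(\s)$.
\end{proof}

\section{Applications}
\label{sec:applications}

Definition~\ref{def:good} and the constants of Theorem~\ref{th:main} are those
of~\cite{GP23}, so the applications in Section~4 of that paper carry over
unchanged. All the functions $f_j$ used there are monotone. We now show that, in
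this case, the proof above says more.

\subsection{Coalitions}
\label{sec:coalitions}

Call an outcome $\s^*$ \emph{$\gamma$-stable} if
$C_K(\s^*)\leq\gamma\,C_K(\s)$ for every $K\subseteq N$ and every outcome $\s$
that agrees with $\s^*$ outside $K$. Such an outcome is in particular a
$\gamma$-approximate strong equilibrium: no coalition has a joint deviation by
which each of its members gains more than a factor of $\gamma$.

\begin{theorem}
\label{th:coalitions}
In the setting of Theorem~\ref{th:main}, suppose that each $f_j$ is
nondecreasing or nonincreasing. Then the game has an
$(\alpha,\beta)$-equilibrium that is $\gamma$-stable for
\[
\gamma=\frac{\max\{\alpha,B\}}{\min\{1,b\}}.
\]
\end{theorem}

\begin{proof}
Take the same minimizer $\s^*$, any set $K$, and any term
of~\eqref{eq:identity}. We have $0\leq y_e\leq x_e-w_i$, and the average
\[
\frac{1}{x_e-y}\int_y^{x_e}f_j(t)\,dt=\int_0^1f_j\bigl((1-\tau)y+\tau x_e\bigr)\,d\tau
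\]
is monotone in $y\in[0,x_e)$. Hence $T$ lies between its values at $y=x_e-w_i$
and at $y=0$, which are the two values bounded in the proof of
Theorem~\ref{th:main}. So~\eqref{eq:chain} holds for every $K$ with
$\ell=\min\{1,b\}$ and $u=\max\{\alpha,B\}$.
\end{proof}

\subsection{Polynomial Costs}
\label{sec:poly}

We illustrate both theorems on polynomials. The
$(\lambda,\frac{d+1}{\lambda})$ trade-off below is due to Caragiannis and
Fanelli~\cite{CF21}, and the parameters of the monomials are those
of~\cite[Lemma~2]{GP23}. We verify them with Bernoulli's inequality in place of
a binomial expansion.

\begin{corollary}
If all costs are polynomials of degree at most $d$, $d\geq1$, with nonnegative
coefficients, then for every $\lambda\in[d,d+1]$ the game has a
$(\lambda,\frac{d+1}{\lambda})$-equilibrium that is $(d+1)$-stable.
\end{corollary}

\begin{proof}
Constant functions are $(1,1,1,1)$-good, with $\xi=0$. For $k\geq1$ and
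$\mu\in[\frac1{k+1},\frac1k]$, we claim that $t^k$ is
$(\mu,1,\frac1{k+1},\mu)$-good, with $\xi=\mu-\frac1{k+1}\leq\frac1{k(k+1)}$.
The middle term of~\eqref{eq:good2} is $\frac{x^k}{k+1}+\xi w^k$, which lies
between $\frac{x^k}{k+1}$ and $\mu x^k$. In~\eqref{eq:good1} we may take $x+w=1$
by homogeneity. Its middle term is then
$M=\frac{1+x+\dots+x^k}{k+1}+\xi(1-x)^k$, and
\[
\mu\;\leq\;\frac{1+x}{k+1}+\xi(1-kx)\;\leq\;M\;\leq\;
\frac{1+kx}{k+1}+\frac{k(1-x)}{k+1}\;=\;1.
\]
This proves the claim. Choose $\mu=\frac1{k+1}$ for $1\leq k<d$ and
$\mu=\frac1\lambda$ for $k=d$. Then $\alpha=\lambda$, $b=\frac{\lambda}{d+1}$
and $B=1$, so Theorem~\ref{th:coalitions} applies with
$\beta=\frac{d+1}{\lambda}$ and $\gamma=d+1$.
\end{proof}

\end{document}
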